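# Unbounded Ground-State Entanglement in Stacks of Quantum Dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the ground-state entanglement of $P$ coaxial, two-dimensional quantum dots grows with magnetic field $B$. The dots are coupled only by Coulomb or inverse-square repulsion, which is treated without approximation. For any sizes, any spacing and two or more electrons per dot, the entanglement entropy between any group of dots and the rest is of order $\ln B$. It equals $\frac12\ln B+O(1)$ whenever the classical electron crystal is rigid. For identical two-electron dots above an explicit spacing we prove rigidity, crystal-like correlations uniformly in $P$, and an additional high-field entropy that grows at least logarithmically with $P$.

&nbsp;

A magnetic field drives a few-electron quantum dot through a sequence of "magic number" ground states [1], which at high field resemble rotating electron molecules [2]. Vertically coupled dots have further ground states produced by inter-dot correlations [3]. Benjamin and Johnson [4] predicted that a stack of two-electron dots has entangled, crystal-like ground states even without tunneling, and that lengthening the stack favors them. They used an inverse-square interaction, expanded its inter-dot part to quartic order, and applied perturbation theory near level crossings. The states they construct carry at most one bit of entanglement across any division of the stack. The same resonance has recently been proposed as a two-qubit gate [5]. Within a *single* dot, entanglement between particles is known to increase with angular momentum for trial wavefunctions [6], and to diverge logarithmically for two strongly repelling particles [7]. A related logarithm arises in the field theory of a broken continuous symmetry [8]. We know of no corresponding growth law for the entanglement *between* dots.

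This paper proves such a law for the exact ground states. We keep all Landau levels and the unexpanded interaction, and we allow the Coulomb force and arbitrary electron numbers. No resonance or matching of dot sizes is needed. The entanglement grows without bound as the charge distribution becomes classical. As in Ref. [8], the mechanism is that the dots lock their relative orientations while the total angular momentum stays sharp. We also give a quantitative form to the increase with $P$ anticipated in Ref. [4].

Dot $\alpha=1,\dots,P$, with $P\ge2$, lies in the plane $z=\alpha s$, where $s>0$. It has confinement frequency $\omega_\alpha>0$ and holds $N_\alpha\ge2$ spin-polarized electrons. There is no tunneling. We set $\hbar=m^*=1$, write $b\propto B$ for the cyclotron frequency, and collect the in-plane positions of all $n=\sum N_\alpha$ electrons into $x\in\mathbb R^{2n}$. In the symmetric gauge,

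$$H=\tfrac12\sum_i\boldsymbol\pi_i^2+W(x),\qquad \boldsymbol\pi_i=\mathbf p_i-\tfrac b2\,\hat{\mathbf z}\times\mathbf r_i,\tag{1}$$

$$W=\tfrac12\sum_i\omega_{\alpha(i)}^2r_i^2+\sum_{i<j}v\big(|\mathbf r_i-\mathbf r_j|^2+(z_i-z_j)^2\big),\qquad v(w)=\beta w^{-\gamma}.\tag{2}$$

Here $\beta>0$, and $\gamma=\frac12$ (Coulomb) or $\gamma=1$ (inverse square). The pair sum may include all pairs (*full coupling*) or only pairs in the same or neighboring dots (*adjacent coupling*). The model of Ref. [4] has $\gamma=1$, $N_\alpha=2$ and adjacent coupling.

The total angular momentum $L$ is conserved. Throughout, $\psi$ is any normalized ground state with definite $L$. For a nonempty proper subset $A$ of the dots, $S_A=-\mathrm{Tr}\,\rho_A\ln\rho_A$ is its entanglement entropy. We write $S_\alpha$ when $A=\{1,\dots,\alpha\}$. The letters $c$ and $C$ denote positive constants independent of $b$, whose values may change from line to line.

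Let $M$ be the set of minimizers of $W$. We call the crystal *rigid* if $M$ consists of finitely many circles generated by overall rotation, and if this rotation is the only zero mode of the Hessian on $M$. Our results are as follows.

**(I)** *For any parameters and any field, every eigenstate is entangled across every partition of the dots. For all large $b$,*

$$c\ln b\le S_A\le C\ln b\qquad\text{for every }A.\tag{3}$$

*The ground state changes discontinuously infinitely many times as $b$ increases.*

**(II)** *If the crystal is rigid, then as $b\to\infty$,*

$$S_A=\tfrac12\ln b+O(1)\qquad\text{for every }A.\tag{4}$$

For two-electron dots, put $p=2\gamma+2$. The classical distance between the electrons of an isolated dot is $d_\alpha=(4\gamma\beta/\omega_\alpha^2)^{1/p}$. Let $\theta_\alpha$ be the orientation, modulo $\pi$, of the pair in dot $\alpha$. The bond angle $\phi_\alpha=\theta_{\alpha+1}-\theta_\alpha-\pi/2$, taken in $(-\pi/2,\pi/2]$, vanishes when neighboring pairs are perpendicular.

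**(III)** *Let all $N_\alpha=2$ and $s\ge1.7\max_\alpha d_\alpha$. The crystal is rigid for arbitrary sizes with adjacent coupling, and for identical dots with either coupling. For identical dots there are $C$ and $b_0$, independent of $P$, such that for $b\ge b_0$*

$$\frac1{P-1}\sum_{\alpha<P}\langle\phi_\alpha^2\rangle\le\frac Cb,\qquad \frac1{P-1}\sum_{\alpha<P}S_\alpha\ge\tfrac12\ln b-C.\tag{5}$$

**(IV)** *For these identical dots and even $P$, with $c$ and $C$ independent of $P$,*

$$\liminf_{b\to\infty}\big(S_{P/2}-\tfrac12\ln b\big)\ge c\ln P-C.\tag{6}$$

For Coulomb-coupled GaAs dots with $\hbar\omega_\alpha=3$ meV, the spacing condition is about $s\ge52$ nm.

The first assertion of (I) is immediate from analyticity. The interaction $V(x,y)$ between the electrons $x$ of $A$ and the remaining electrons $y$ is bounded and real analytic. If $f(x)g(y)$ were an eigenstate, then $V$ would be a function of $x$ plus a function of $y$ wherever $fg\ne0$. The combination $V(x,y)-V(x',y)-V(x,y')+V(x',y')$ would then vanish on a set of positive measure, and hence everywhere. Sending $x'$ and then $y'$ to infinity gives $V=0$, a contradiction.

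The quantitative results start from an energy estimate. Write

$$H-\tfrac12nb-\min W=b\,\mathcal N+U,$$

where $\mathcal N\ge0$ is the sum of the Landau-level indices and $U=W-\min W\ge0$. Let $E$ be the lowest eigenvalue of this operator. Choose $x^*\in M$, and take as trial state in each dot a Slater determinant of lowest-Landau-level Gaussians centered at the classical positions.

Near each permuted copy of $x^*$, the probability density is a Gaussian of variance $1/b$ per coordinate, up to exponentially small terms, and $U$ is at most quadratic in the displacement. Outside fixed neighborhoods of these copies, the trial state $\chi$ and its gradient have weight $O(e^{-cb})$, even after multiplication by powers of $|x|$. This also controls the singularity of $v$. Indeed, antisymmetry allows only odd angular momenta in the relative coordinate $\mathbf r$ of two electrons in one dot, so $\int_{r<\delta}|\chi|^2/r^2\le\int_{r<\delta}|\nabla_{\mathbf r}\chi|^2$. Thus $E\le C/b$ for large $b$, and the exact ground state satisfies

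$$\langle U\rangle\le C/b,\qquad\langle\mathcal N\rangle\le C/b^2.\tag{7}$$

It follows that $\langle|x|^2\rangle$ is bounded above and away from zero. Since $L=\sum_i(\mathbf r_i\times\boldsymbol\pi_i)_z+\frac b2|x|^2$, the Cauchy–Schwarz inequality gives

$$L=\tfrac b2\langle|x|^2\rangle+O(\sqrt b).\tag{8}$$

The integer $L$ therefore jumps infinitely often, each time to an orthogonal state. This is the last assertion of (I).

We next show that orientational locking forces entanglement. Let $x_\theta$ be the configuration obtained from $x$ by rotating only the electrons of $A$ through $\theta$. We call this a *twist*. Its generator is the angular momentum $L_A$ of $A$. Because $L$ is sharp, $\rho_A$ commutes with $L_A$, so $S_A$ is at least the Shannon entropy of the distribution of $L_A$.

For a normalized function $u(\theta)=\sum_lc_le^{il\theta}$, the entropic uncertainty relation [9] states that

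$$-\sum_l|c_l|^2\ln|c_l|^2\ge\int|u|^2\ln|u|^2\,\frac{d\theta}{2\pi}.$$

By Jensen's inequality, the right side is at least $-\int|u|^2G\,\frac{d\theta}{2\pi}-\ln\int e^{-G}\frac{d\theta}{2\pi}$ for any $G\ge0$. Apply this with $G=bU$ to the normalized restriction of $\psi$ to each twist circle. The distribution of $L_A$ is the weighted average of the resulting $|c_l|^2$, and Shannon entropy is concave. Hence

$$S_A\ge-b\langle U\rangle-\ln\,\sup_x\int_0^{2\pi}e^{-bU(x_\theta)}\frac{d\theta}{2\pi}.\tag{9}$$

To use Eq. (9) we need not know the classical crystal. It is enough that $U(x_\theta)$ is never constant for $x\in M$. Only pairs straddling the partition depend on $\theta$, and each contributes

$$\beta\,[\lambda-\lambda'\cos(\theta-\theta_0)]^{-\gamma},\qquad\lambda>\lambda'\ge0.$$

Some two neighboring dots lie on opposite sides of the partition. Each has an electron off the axis, since its electrons occupy distinct points. So $\lambda'>0$ for at least one pair.

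Choose a pair with the smallest ratio $\lambda/\lambda'=\cosh\eta$. All terms are analytic for $|\mathrm{Im}\,\theta|<\eta$. As $\theta$ approaches $\theta_0+i\eta$ vertically, the terms sharing this ratio and this $\theta_0$ tend to $+\infty$, while all others stay bounded. The sum is therefore not constant.

At each point of $M$, then, some twist derivative $\partial_\theta^kU$ is nonzero. As coordinates near that point use the polar angle of an off-axis electron of $A$, together with variables invariant under the twist. In a small coordinate box $|\partial_\theta^kU|\ge c$, and each twist circle meets the box in at most one interval. Finitely many boxes cover the compact set $M$, and $U\ge c$ outside them.

The sublevel estimate [10] states that if $|g^{(k)}|\ge c$ on an interval, then the part of the interval where $|g|\le\epsilon$ has length at most $C_k(\epsilon/c)^{1/k}$. Consequently the integral in Eq. (9) is at most $Cb^{-1/k}$, where $k$ is the largest order used in the cover. With Eq. (7),

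$$S_A\ge\frac1k\ln b-C.\tag{10}$$

A twist moves an electron of $A$ while leaving some other off-axis electron at rest, so it is not an overall rotation. For a rigid crystal we may therefore take $k=2$. This gives the lower bounds in Eqs. (3) and (4).

For the upper bounds, regard $\rho_A$ as a state on the unsymmetrized space of the $n_A$ electrons in $A$. For a confining function $G(x_A)\ge0$, the Gibbs variational principle gives $S_A\le\langle\mathcal N_A+G\rangle+\ln\mathrm{Tr}\,e^{-\mathcal N_A-G}$. The Golden–Thompson inequality [11] bounds this trace by $\mathrm{Tr}(e^{-\mathcal N_A}e^{-G})$. The diagonal kernel of $e^{-\mathcal N_A}$ is the constant $[b/(2\pi(1-e^{-1}))]^{n_A}$, so

$$S_A\le C+\langle G\rangle+n_A\ln b+\ln\int e^{-G}dx_A.\tag{11}$$

The choice $G=|x_A|^2$ completes (I).

For a rigid crystal, $U\ge c\,\mathrm{dist}(x,M)^2$ everywhere. Choose $G=b\,\mathrm{dist}(x_A,M_A)^2$, where $M_A$ is the projection of $M$ onto the coordinates of $A$. Then $\langle G\rangle\le C$ by Eq. (7). Since $M_A$ is a finite union of circles in $\mathbb R^{2n_A}$, the integral is $O(b^{-n_A+1/2})$. This proves (II).

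We now turn to two-electron dots and find their classical crystal. Classical double dots were studied in Ref. [12]. A long stack with full coupling is frustrated, because making neighboring pairs perpendicular makes second neighbors parallel.

Write the positions in dot $\alpha$ as $\mathbf R_\alpha\pm\mathbf a_\alpha$, where $\mathbf a_\alpha$ has length $a_\alpha$ and direction $\theta_\alpha$. The energy within the dot is $\omega_\alpha^2(R_\alpha^2+a_\alpha^2)+v(4a_\alpha^2)$. Define

$$\sigma=2\sum_{m\ge1}|v'(m^2s^2)|=2\zeta(p)\,|v'(s^2)|.$$

We have $\omega_\alpha^2=4|v'(d_\alpha^2)|$, and $1.7^p>4\zeta(p)$ for $p=3,4$. The spacing condition thus gives

$$8\sigma<\omega_\alpha^2.\tag{12}$$

The Hessian of $\mathbf r\mapsto v(z^2+r^2)$ has eigenvalues $-2|v'(z^2)|\,y^{\gamma+1}$ and $2|v'(z^2)|\,y^{\gamma+1}[2\gamma+1-(2\gamma+2)y]$, where $y=z^2/(z^2+r^2)$. For both values of $\gamma$ they lie in the interval

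$$\big[-2|v'(z^2)|,\ \tfrac12|v'(z^2)|\big].\tag{13}$$

Consider first the centers of mass. The interaction of two dots at distance $z$ is a sum of four terms and is even in $\mathbf R_\alpha-\mathbf R_{\alpha'}$. By Eq. (13), it lies below its value at zero offset by at most $4|v'(z^2)||\mathbf R_\alpha-\mathbf R_{\alpha'}|^2$. Summing over pairs of dots,

$$W(R,a,\theta)\ge W(0,a,\theta)+\sum_\alpha(\omega_\alpha^2-8\sigma)R_\alpha^2.\tag{14}$$

Next fix the angles and vary the radii at $R=0$. By Eqs. (12) and (13), the radial Hessian is at least $\mathrm{diag}(2\omega_\alpha^2-8\sigma)\ge\mathrm{diag}(\omega_\alpha^2)$. There is therefore a unique minimizer $a(\theta)$, and

$$W(0,a,\theta)\ge W(0,a(\theta),\theta)+c\,|a-a(\theta)|^2.\tag{15}$$

The inter-dot energy is even in $a_\alpha$, so its derivative lies between $-8\sigma a_\alpha$ and $2\sigma a_\alpha$. The intra-dot derivative is $2\omega_\alpha^2a_\alpha[1-(d_\alpha/2a_\alpha)^p]$. At the minimizer, therefore,

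$$\tfrac12<(d_\alpha/2a_\alpha)^p<\tfrac98.\tag{16}$$

Finally consider the angles. Two dots with radii $a,a'$ and relative angle $\vartheta$ have interaction energy

$$2v(w+2aa'\cos\vartheta)+2v(w-2aa'\cos\vartheta),\qquad w=z^2+a^2+a'^2.$$

Its derivative with respect to $\cos^2\vartheta$ is $8a^2a'^2$ times the mean of $v''$ between the two arguments. Since $v''$ is convex and decreasing, this derivative lies between $8a^2a'^2v''(w)$ and $8a^2a'^2v''(z^2)$.

Keeping the radii $a(\theta)$, compare $\theta$ with the staggered angles $\theta^*$, for which all $\phi_\alpha=0$. Each neighboring pair costs at least $c\sin^2\phi_\alpha$. With adjacent coupling nothing further enters. With full coupling, pairs at odd distances can only add to the cost, but pairs at even distances can gain energy.

For identical dots, let $a_-<a_+$ be the limits on the radii in Eq. (16). Then $(a_-/a_+)^p=\frac49$ and $2a_+^2<0.28s^2$. Measure energy in units of $8a_+^4v''(s^2)$. A neighboring pair costs at least $(4/9)^{4/p}\,1.28^{-\gamma-2}\sin^2\phi_\alpha$. A pair at even distance $m$ gains at most

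$$m^{-p-2}\sin^2\Big(\sum\phi_\alpha\Big)\le m^{-p-1}\sum\sin^2\phi_\alpha,$$

where the sums run over the $m$ intervening bonds. Each bond lies within at most $m$ such pairs. The net coefficient of each $\sin^2\phi_\alpha$ is thus at least

$$(4/9)^{4/p}\,1.28^{-\gamma-2}-2^{-p}\zeta(p).$$

This exceeds $0.18-0.16$ for the Coulomb interaction and $0.21-0.07$ for the inverse square, so it is positive.

Combine this with Eqs. (14) and (15), and apply Eq. (15) once more at $\theta^*$ to compare $a(\theta)$ with $a^*=a(\theta^*)$. We obtain

$$U\ge c\sum_\alpha\big[R_\alpha^2+(a_\alpha-a_\alpha^*)^2\big]+c\sum_{\alpha<P}\phi_\alpha^2.\tag{17}$$

The staggered crystal is therefore rigid, and it is the only minimizer up to rotations and exchanges. For identical dots, $c$ is independent of $P$.

For identical dots the trial state used for Eq. (7) gives $E\le CP/b$, uniformly in $P$. To see this, note that the dots are independent in that state and that the $a_\alpha^*$ lie in a fixed interval. Each single-dot energy differs from its classical value by $O(1/b)$. By Eq. (13), the interaction of dots at distance $m$ differs by $O(m^{-p}/b)$, which is summable over $m$. Equation (17) now gives the first part of Eq. (5).

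For the second part, measure the orientations on both sides of bond $\alpha$. By Holevo's bound [13], the mutual information $I$ between outcomes of local measurements on the two parts of a pure state cannot exceed the entanglement entropy. Let $\phi_<$ and $\phi_>$ denote the bond angles on the two sides. The chain rule gives

$$S_\alpha\ge I(\phi_<:\phi_>)+I(\theta_\alpha:\theta_{\alpha+1}\,|\,\phi_<,\phi_>).$$

Since $|\psi|^2$ is rotation invariant, $\theta_{\alpha+1}$ is uniform given the bond angles and has differential entropy $\ln\pi$. Once $\theta_\alpha$ is also given, its entropy is at most that of $\phi_\alpha$, which is at most $\frac12\ln(2\pi e\langle\phi_\alpha^2\rangle)$. Hence, at any field,

$$S_\alpha\ge\frac12\ln\frac{\pi}{2e\langle\phi_\alpha^2\rangle}+I(\phi_<:\phi_>).\tag{18}$$

Dropping the last term and using the convexity of $-\ln$ completes (III).

The increase with $P$ comes from the term just dropped. To estimate it, we first show that at fixed $P$ the variables $\sqrt b\,\phi_\alpha$ become Gaussian as $b\to\infty$. This justifies the harmonic picture of Ref. [2] for our system. We treat the rotational zero mode as in number-conserving Bogoliubov theory [14].

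The set $M$ consists of $2^{P-1}$ circles related by exchanges. The bond angles are exchange invariant, so we may condition on $x$ lying near the circle through $x^*$. Regard $x$ as a vector in $\mathbb C^n$, put $\hat x=x^*/|x^*|$ and $\varrho=\sqrt{b/2}\,|x^*|$, and write

$$\sqrt{b/2}\;x=e^{i\vartheta}\big[(\varrho+t)\hat x+\xi\big].$$

Here $t$ is real and $\xi$ is orthogonal to $\hat x$ in $\mathbb C^n$. By Eq. (7) and rigidity, $\langle t^2+|\xi|^2\rangle\le C$. By Eq. (8), $\tau_b=\sqrt L-\varrho$ is bounded.

Equation (7) also shows that $\psi$ is within $O(1/b)$ in norm of its projection onto the lowest Landau level. That projection is $F(x)e^{-b|x|^2/4}$, with $F$ a homogeneous holomorphic polynomial of degree $L$. Its density in $(t,\xi)$ is proportional to

$$(\varrho+t)^{2L+1}e^{-(\varrho+t)^2}\,\Big|f_b\Big(\frac{\varrho\,\xi}{\varrho+t}\Big)\Big|^2e^{-|\xi|^2},\qquad f_b(\xi)\propto F(\hat x+\xi/\varrho).\tag{19}$$

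Pass to a subsequence with $\tau_b\to\tau$. The factor preceding $|f_b|^2$, normalized to unit integral, tends locally uniformly to $\sqrt{2/\pi}\,e^{-2(t-\tau)^2}$. The correspondingly normalized $f_b$ are then locally bounded in $L^2$. By Montel's theorem, a further subsequence converges locally uniformly to an entire function $f$. The moment bound prevents any loss of probability, so the law of $(t,\xi)$ converges to the probability measure

$$d\mu_{\tau,f}\propto e^{-2(t-\tau)^2}|f(\xi)|^2e^{-|\xi|^2}\,dt\,d\xi.$$

Moreover $bU\to q(t\hat x+\xi)$ locally uniformly, where $q$ is the Hessian quadratic form at $x^*$. Fatou's lemma gives $\liminf b\langle U\rangle\ge\int q\,d\mu_{\tau,f}$.

Rigidity makes $q$ positive definite in $(t,\xi)$. Completing the square, $q(\tau\hat x+\xi)=q(\xi-\tau\xi_1)+\kappa\tau^2$ for some vector $\xi_1$ and some $\kappa>0$. The shift in $\xi$ is removed by a magnetic translation. Thus $\int q\,d\mu_{\tau,f}$ is the sum of a constant, $\kappa\tau^2$, and the energy of the translated $f$ in a positive-definite quadratic Hamiltonian. Its unique minimizing measure $\mu_0$ has $\tau=0$ and $f=f_0$, the Gaussian ground state of that Hamiltonian.

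This minimum is also reached by trial states. Let $f=\sum_kf^{(k)}$ be a Taylor polynomial of $f_0$, split into homogeneous parts. Take

$$F(\lambda\hat x+\xi)=\sum_k\lambda^{L-k}\varrho^kf^{(k)}(\xi),\qquad L=\varrho^2+O(1),\quad L\equiv P\pmod 2.$$

Because $q$ is even in the centers of mass, so are $f_0$ and $F$. Exchanging the electrons in all dots at once therefore multiplies $F$ by $(-1)^L=(-1)^P$, as antisymmetry requires. Every other nontrivial exchange moves the state to a different circle.

The density (19) now has $f_b=f$ and uniform Gaussian tails. Antisymmetrization and the singularities of $v$ contribute exponentially small errors, as before. Hence $\limsup bE\le\int q\,d\mu_{0,f}$, and the right side tends to $\int q\,d\mu_0$ as the Taylor degree increases. Since $\langle U\rangle\le E$, every subsequential limit for the exact ground states equals $\mu_0$, and $b\langle U\rangle\to\int q\,d\mu_0$.

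It follows that $\sqrt b\,\phi$ converges in law to a centered Gaussian vector $\Phi$, whose covariance we call $\Gamma$. Applying Fatou's lemma to $b(U-c\phi_\alpha^2)\ge0$ gives $\limsup b\langle\phi_\alpha^2\rangle\le\Gamma_{\alpha\alpha}$. Mutual information is invariant under rescaling and lower semicontinuous under convergence in law. Equation (18) therefore yields

$$\liminf_{b\to\infty}\big(S_\alpha-\tfrac12\ln b\big)\ge\frac12\ln\frac{\pi}{2e\,\Gamma_{\alpha\alpha}}+I(\Phi_<:\Phi_>).\tag{20}$$

We now estimate $\Gamma$. From here on all constants are independent of $P$, and $X\asymp Y$ means $cY\le X\le CY$ as quadratic forms. Let $u_\alpha$ and $y_\alpha$ be the radial and tangential components of $\xi$ in the relative coordinate of dot $\alpha$. Both $u$ and $y$ are orthogonal to $a^*$, and

$$\Phi=Ty,\qquad(Ty)_\alpha=y_{\alpha+1}/a^*_{\alpha+1}-y_\alpha/a_\alpha^*.$$

The energy is unchanged by reversing all centers of mass, or by reflecting the configuration in the plane. Hence $q(\xi)$ is a center-of-mass term plus $u\cdot Ku+y\cdot Dy$. On the space orthogonal to $a^*$,

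$$K\asymp1,\qquad D\asymp T^{\mathsf T}T.$$

The lower bounds come from Eq. (17). The upper bound on $K$ follows from Eqs. (13) and (16). The upper bound on $D$ holds because dots at distance $m$ have angular stiffness $O(m^{-p-2})$ and $\sum m^{-p}$ converges.

The density $|f_0|^2e^{-|\xi|^2}$ is the oscillator's Husimi function, that is, its Wigner function smoothed with variance $\frac14$ per coordinate. So $y$ has covariance $(1+X)/4$, where $X>0$ solves $XDX=K$. The square root is operator monotone, and therefore

$$D^{1/2}XD^{1/2}=(D^{1/2}KD^{1/2})^{1/2}\asymp D^{1/2}.$$

Since $D\le C$, we get $1+X\asymp D^{-1/2}$. Thus

$$\Gamma\asymp T(T^{\mathsf T}T)^{-1/2}T^{\mathsf T}=(TT^{\mathsf T})^{1/2}\asymp\Delta^{1/2}.\tag{21}$$

Here we label the bonds by $j=\alpha-P/2$, and $g\cdot\Delta g=\sum_j(g_{j+1}-g_j)^2$ with $g_{\pm P/2}=0$. In particular, the diagonal entries of $\Gamma$ are bounded.

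It remains to find of order $\ln P$ independent modes shared by the two halves. The spectral theorem gives

$$f\cdot\Delta^{1/2}f=\frac2\pi\int_0^\infty\min_g\big[r^{-2}|f-g|^2+g\cdot\Delta g\big]\,dr.\tag{22}$$

We may assume $P$ is large. Let $m=\lfloor\log_2(P/2)\rfloor$, and choose numbers $h_k$ with $h_0=0$ and $h_k=0$ for $k\ge m$. Let $f_j$ vanish for $j\le0$, equal $h_k$ at $j=2^k$, and interpolate linearly between these points. Put $f_j^\pm=f_j\pm f_{-j}$ and $\delta_k=h_{k+1}-h_k$.

For $f^-$ the minimizing $g$ in Eq. (22) is odd, so $g_0=0$. Then $\sum_{|j|\le r}g_j^2\le r^2\,g\cdot\Delta g$, and the bracket is at least $(2r^2)^{-1}\sum_{|j|\le r}(f_j^-)^2$. Integration gives

$$f^-\cdot\Delta^{1/2}f^-\ge\frac2\pi\sum_{j>0}\frac{f_j^2}{j}\ge c\sum_kh_k^2.\tag{23}$$

For $f^+$, take $g=f^+$ when $r<1$. When $2^k\le r<2^{k+1}$, take $g=h_k$ on $|j|\le2^k$ and $g=f^+$ elsewhere. Then

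$$g\cdot\Delta g=2\sum_{i\ge k}2^{-i}\delta_i^2,\qquad|f^+-g|^2\le C\sum_{0\le i<k}2^i(k-i)\sum_{l=i}^{k-1}\delta_l^2.$$

Inserting these in Eq. (22) and summing over $k$ gives

$$f^+\cdot\Delta^{1/2}f^+\le C\sum_k\delta_k^2.\tag{24}$$

Now restrict $(h_0,\dots,h_m)$ to the span of $\sin(\pi\nu k/m)$ with $1\le\nu\le\epsilon m$. On this space $\sum\delta_k^2\le\pi^2\epsilon^2\sum h_k^2$. For a small fixed $\epsilon$, Eqs. (21), (23) and (24) imply

$$\mathrm{Var}(f^+\cdot\Phi)\le\tfrac12\mathrm{Var}(f^-\cdot\Phi).$$

Reversing the stack leaves $\Gamma$ unchanged, so all the variables $f^+\cdot\Phi$ are independent of all the variables $f^-\cdot\Phi$. Diagonalize their two covariance forms simultaneously. This produces $\lfloor\epsilon m\rfloor$ independent Gaussian pairs $\big(\sum_jf_j\Phi_j,\ \sum_jf_j\Phi_{-j}\big)$, each with one member in each half of the stack. Each pair has correlation coefficient at most $-\frac13$, and hence mutual information at least $\frac12\ln\frac98$. Therefore $I(\Phi_<:\Phi_>)\ge c\ln P-C$, and Eq. (20) proves (IV).

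The logarithm in $P$ comes from torsional waves along the stack, and has the form expected of a gapless one-dimensional system [15]. Equation (6) is a lower bound with $B\to\infty$ taken first. We have not determined its optimal coefficient, nor shown that the entropy diverges with $P$ at fixed $B$. The field thresholds in our results are finite but have not been evaluated.

In summary, the exact ground states of a stack of interacting dots are entangled across every partition, with an entropy of order $\ln B$ for all sizes, spacings and electron numbers $N_\alpha\ge2$. For a rigid crystal the coefficient is exactly $\frac12$, so asymptotically each quadrupling of the field adds one bit on average. For identical two-electron dots with $s\ge1.7d$, the correlations between neighboring dots are crystal-like uniformly in $P$, and the high-field entanglement between the two halves gains at least a further logarithm of $P$.

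---

[1] P. A. Maksym and T. Chakraborty, Phys. Rev. Lett. **65**, 108 (1990); M. Wagner, U. Merkt and A. V. Chaplik, Phys. Rev. B **45**, 1951 (1992).

[2] P. A. Maksym, Phys. Rev. B **53**, 10871 (1996); C. Yannouleas and U. Landman, Rep. Prog. Phys. **70**, 2067 (2007).

[3] J. J. Palacios and P. Hawrylak, arXiv:cond-mat/9412056; H. Imamura, P. A. Maksym and H. Aoki, arXiv:cond-mat/9602120.

[4] S. C. Benjamin and N. F. Johnson, Phys. Rev. B **51**, 14733 (1995).

[5] F. J. Rodríguez, L. Quiroga and N. F. Johnson, arXiv:2605.19873.

[6] Z. Dai, J.-L. Zhu, N. Yang and Y. Wang, arXiv:cond-mat/0702256.

[7] M. Garagiola, E. Cuestas, F. M. Pont, P. Serra and O. Osenda, arXiv:1610.01092; E. Cuestas, M. Garagiola, F. M. Pont, O. Osenda and P. Serra, arXiv:1703.03261.

[8] M. A. Metlitski and T. Grover, arXiv:1112.5166.

[9] I. I. Hirschman, Amer. J. Math. **79**, 152 (1957); I. Białynicki-Birula and J. Mycielski, Commun. Math. Phys. **44**, 129 (1975).

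[10] A. Carbery, M. Christ and J. Wright, J. Amer. Math. Soc. **12**, 981 (1999).

[11] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Ch. 8.

[12] B. Partoens, V. A. Schweigert and F. M. Peeters, Phys. Rev. Lett. **79**, 3990 (1997); L. Cândido, T. L. Fonseca, J. N. Teixeira Rabelo and G.-Q. Hai, Eur. Phys. J. B **64**, 81 (2008).

[13] A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).

[14] M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[15] P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004).
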